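\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gen}{\mathfrak{g}}

\title{Hypergraphs in one-based and $1$-semi-equational theories}
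\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong Erd\H{o}s--Hajnal property for relations of every arity definable in a one-based or $1$-semi-equational theory. We deduce that in a one-based theory, a $K_{t,\dots,t}$-free $r$-partite hypergraph with parts of size $n$ defined by a fixed formula has $O(tn^{r-1})$ edges. This is optimal in both $t$ and $n$, and it also holds in Hrushovski's ab initio constructions. In $1$-semi-equational theories it holds up to a factor polylogarithmic in $n/t$.
\end{abstract}

\maketitle

\section{Introduction}

Chernikov and Starchenko \cite{CS} showed that a bipartite graph definable in a stable one-based theory has homogeneous pairs of linear size (the strong Erd\H{o}s--Hajnal property), and that its $K_{t,t}$-free induced subgraphs have linearly many edges. They also obtained the first property for the $1$-semi-equational theories of Chernikov and Mennen \cite{CM}, which need not be stable. They asked for versions of their results for hypergraphs \cite[Problem 6.1]{CS}. We prove such versions in every arity.

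\begin{theorem*}[Theorem \ref{thm:sEH}]
Let $T$ be one-based or $1$-semi-equational. For every formula $\varphi(x_1,\dots,x_r)$ there is $\delta>0$ such that any finite sets $A_1,\dots,A_r$ have subsets $X_i\subseteq A_i$, with $|X_i|\ge\delta|A_i|$, for which $\varphi$ has constant truth value on $X_1\times\dots\times X_r$.
\end{theorem*}

For one-based theories we then obtain one sharp inequality, which contains both the strong Erd\H{o}s--Hajnal property (take $t$ proportional to $n$) and linear Zarankiewicz (take $t$ fixed).

\begin{theorem*}[Theorem \ref{thm:opt}]
Let $T$ be one-based. For every formula $\varphi(x_1,\dots,x_r)$ there is $C$ such that, for all $t$ and $n$, every $K_{t,\dots,t}$-free hypergraph induced by $\varphi$ on parts of size $n$ has at most $Ctn^{r-1}$ edges.
\end{theorem*}

The same bound holds in the collapsed and uncollapsed ab initio structures (Theorem \ref{thm:abinitio}). Without stability a logarithmic loss is unavoidable, but it depends only on $n/t$.

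\begin{theorem*}[Theorem \ref{thm:log}]
If $T$ is $1$-semi-equational, the bound is $Ctn^{r-1}\log^c(2n/t)$ for all $1\le t\le n$, where $C$ and $c$ depend only on $\varphi$.
\end{theorem*}

For $r=2$, strong Erd\H{o}s--Hajnal was proved for $(2,1)$-semi-equations by Fu \cite{Fu} and for all $1$-semi-equations in \cite{CS}. Tong \cite{Tong} gave an explicit constant, extending an argument of Martin-Pizarro and Ziegler. In higher arity the property is known in distal structures \cite{CSdistal}, where the induction on $r$ uses that the homogeneous sets are definable. This already fails for equality on an infinite set.

Almost linear Zarankiewicz bounds go back to \cite{BCSTT}. For $1$-semi-equational theories and fixed $t$ they were proved by Tong \cite{Tong} for graphs, and by Gou, Mirabi, Mittal, Tran and Yang \cite{GMMTY} in all arities. Linear bounds for globally $K_{t,\dots,t}$-free relations appear in \cite{BCSTT,EP}. Boolean combinations of weakly normal relations have bounded factorization norm, so the case $r=2$ of Theorem \ref{thm:opt} follows from the work of Goh and Hatami \cite{GH}, which builds on \cite{BHT}; see also \cite{Tomon}. The main new feature of our bounds for $r\ge3$ is that they hold uniformly up to $t=n$.

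The binary results are statements about a single relation, whereas ours need the whole theory (Remark \ref{rem:gowers}). We first reduce to measures that concentrate on generically stable types. We show that such types behave as in a one-based theory, so that a group configuration argument turns a minimal dependence between them into a linear equation in an abelian group. A character of that group then provides the homogeneous sets.

\section{Strong Erd\H{o}s--Hajnal in all arities}

\subsection{Semi-equations}

A family of sets is a \emph{$(k,1)$-family} if among any $k$ members with a common point, two are nested. It is \emph{sparse} if there is a finite bound on the number of members containing any one point. A formula $\psi(x;y)$ is a \emph{$(k,1)$-semi-equation} if its fibres $\psi(M;b)$ form a $(k,1)$-family, and a \emph{$1$-semi-equation} if this holds for some $k$. It is \emph{weakly normal} if its fibres form a sparse family. A complete theory is \emph{$1$-semi-equational} if every partitioned formula is a Boolean combination of $1$-semi-equations. We need a little less.

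\begin{defn}
$T$ is \emph{fibrewise $1$-semi-equational} if every set of real tuples definable with parameters in a model of $T$ is a Boolean combination of fibres of $1$-semi-equations.
\end{defn}

\begin{fact}[\cite{HP}, see also {\cite[Chapter 4]{Pillay}}]\label{fact:HP}
In a stable one-based theory, every definable set is a Boolean combination of fibres of weakly normal formulas.
\end{fact}

Thus both one-based and $1$-semi-equational theories are fibrewise $1$-semi-equational. The fibres used need not be definable over the parameters of the given set: consider $x\in y$ for an unordered pair $y$.

From now on $T$ is fibrewise $1$-semi-equational. By compactness, for every formula $\varphi(x;y)$ with $x$ real there are $(k,1)$-semi-equations $\psi_1,\dots,\psi_s$ such that each fibre of $\varphi$ has the form
\begin{equation}\label{eq:rep}
\Phi(F_1,\dots,F_s),\qquad \Phi\text{ a Boolean function},\quad F_j\text{ a fibre of }\psi_j .
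\end{equation}
If $T$ is one-based, the $\psi_j$ can be taken weakly normal. A $(k,1)$-family shatters no set of $k+1$ points, so $T$ is NIP.

A \emph{measure} is a finitely supported probability measure. We use the Vapnik--Chervonenkis theorem in the following form.

\begin{fact}[see {\cite[Chapter 6]{Simon}}]\label{fact:VC}
For each formula $\varphi(x;y)$ of an NIP theory there is $m$ with the following property. For every measure $\mu$ there are $c_1,\dots,c_m\in\supp\mu$ such that, for all $b$, the proportion of $j$ with $\varphi(c_j;b)$ is within $1/8$ of $\mu(\varphi(x;b))$.
\end{fact}

\subsection{Strong EH for hypergraphs}

A \emph{box} is a product $X_1\times\dots\times X_r$. It is \emph{homogeneous} for a relation $R$ if it is contained in $R$ or disjoint from $R$.

\begin{defn}
An $r$-ary relation $R$ satisfies \emph{strong EH} if there is $\delta>0$ such that for all measures $\mu_1,\dots,\mu_r$ there is a homogeneous box with $\mu_i(X_i)\ge\delta$ for all $i$.
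\end{defn}

\begin{theorem}\label{thm:sEH}
If $T$ is fibrewise $1$-semi-equational, then every formula $\varphi(x_1,\dots,x_r)$ of $T^{\eq}$ satisfies strong EH.
\end{theorem}

Parameters can be absorbed into $x_1$. So here and below, the constants are uniform over the instances of a formula.

\begin{remark}\label{rem:gowers}
The relation $xy=z$ in a group is weakly normal for every partition of its variables into two blocks. Yet in $\mathrm{PSL}_2(p)$ it has no homogeneous box with sides of density $\delta$ once $p$ is large, by Gowers' theorem on quasirandom groups \cite{Gowers}. So Theorem \ref{thm:sEH} cannot be proved one relation at a time.
\end{remark}

The proof occupies the rest of this section. We begin with two elementary lemmas; compare the first with \cite{CSdistal}.

\begin{lemma}\label{lem:density}
Suppose $R$ satisfies strong EH. For every $\alpha>0$ there is $\beta>0$ such that, whenever $(\mu_1\otimes\dots\otimes\mu_r)(R)\ge\alpha$, the relation $R$ contains a box with $\mu_i(X_i)\ge\beta$ for all $i$.
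\end{lemma}

\begin{proof}
A box of positive measure splits into a homogeneous box of relative measure at least $\delta^r$ and $r$ other boxes. Start with the whole space and split all inhomogeneous boxes $n$ times, where $(1-\delta^r)^n\le\alpha/2$. We get at most $(r+1)^n$ boxes, and those contained in $R$ have total measure at least $\alpha/2$. Take $\beta=\alpha/(2(r+1)^n)$.
\end{proof}

\begin{lemma}\label{lem:char}
Let $\xi_1,\dots,\xi_r$ be measures on an abelian group $H$, with $\xi_r(h)\le1/4$ for all $h\in H$. There are sets $H_i\subseteq H$ with $\xi_i(H_i)\ge1/(10r)$ and $0\notin H_1+\dots+H_r$.
\end{lemma}

\begin{proof}
By Parseval, the mean of $|\widehat{\xi_r}(\chi)|^2$ over the characters $\chi$ of $H$ is $\sum_h\xi_r(h)^2\le1/4$. Fix $\chi$ with $|\widehat{\xi_r}(\chi)|\le1/2$. Divide the circle into $10r$ equal arcs. For $i<r$, let $H_i$ be the preimage under $\chi$ of one of them, chosen with $\xi_i(H_i)\ge1/(10r)$. Then $\chi(-(H_1+\dots+H_{r-1}))$ lies in an arc $J$ of angle $\pi/5$. Put $H_r=H\setminus\chi^{-1}(J)$ and $\eta=\xi_r(H_r)$. We have $1/2\ge(1-\eta)\cos(\pi/10)-\eta$, so $\eta>1/5$.
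\end{proof}

\subsection{Generically stable types}

We work in $\UU^{\eq}$, for a monster model $\UU$, and tuples are finite. A global type is \emph{generically stable} if it is definable and is finitely satisfiable in some small model.

\begin{fact}[see {\cite[Chapter 2]{Simon}} and \cite{PT}]\label{fact:gs}
Let $p$ be a generically stable $A$-invariant type in an NIP theory.
\begin{enumerate}
\item $p$ is definable over $A$, and is the only $A$-invariant extension of $p|A$.
\item Morley sequences $(a_i)_{i<\omega}$ of $p$ over $A$ are totally indiscernible. For each $\theta(x;y)$ there is $n$ such that, for every such sequence and every $b$, the formula $\theta(a_i;b)$ has the truth value given by $p$ for all but at most $n$ indices $i$.
\item $p$ commutes with all invariant types. Products and definable images of generically stable types are generically stable.
\end{enumerate}
\end{fact}

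The next lemma is our substitute for one-basedness.

\begin{lemma}\label{lem:cb}
Let $\pi$ be generically stable and $A$-invariant, and let $w\models\pi|A$. Then $\pi$ is definable over $\acl(w)$.
\end{lemma}

\begin{proof}
Fix $\theta(y;z)$, where $z$ is the variable of $\pi$. Pulling back along a quotient map, we may assume that $y$ is real. We must show that the definable set $Y=\{b:\theta(b;z)\in\pi\}$ has finitely many images under $\Aut(\UU/w)$.

Give the power set of $\UU^y$ the product topology. The closure of a $(k,1)$-family is a $(k,1)$-family, since a failure is witnessed by finitely many points. A nonempty closed $(k,1)$-family has minimal members by compactness, and it has only finitely many. Indeed, either it contains $\emptyset$, or some finite set meets all its members, and each point lies in fewer than $k$ minimal members.

Write $\theta(\UU;w)=\Phi(F_1,\dots,F_s)$ as in \eqref{eq:rep}. Let $C$ be the closure of the set of all tuples of fibres of $\psi_1,\dots,\psi_s$ satisfying this equation. Every point of $C$ satisfies it too. Choose a point of $C$ by taking a minimal first coordinate, then a minimal second coordinate with the first fixed, and so on. Only finitely many points arise in this way. Let $\cE$ be the set of all their coordinates. Then $\cE$ is finite and $\Aut(\UU/w)$-invariant, and $\theta(\UU;w)$ is a Boolean combination of its members. All members of all $\Aut(\UU)$-conjugates of $\cE$ belong to a single $(sk,1)$-family.

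Extend $w=w_0$ to a Morley sequence $(w_i)$ over $A$, and let $\cE_i$ be the conjugate of $\cE$ corresponding to $w_i$. Every permutation of the sequence extends to an automorphism. This has two consequences.

First, a set lying in infinitely many $\cE_i$ lies in $\cE_0$. Indeed, the size of $\bigcap_{i\in I}\cE_i$ depends only on $|I|$, so it is constant for large finite $I$.

Second, each point lies in only finitely many members of $\bigcup_i\cE_i$. Otherwise, by Ramsey's theorem, there are strict chains of any length $n$ whose terms come from distinct $\cE_i$. Permuting indices, for each ordering of $\{1,\dots,n\}$ we find a tuple in $\cE_1\times\dots\times\cE_n$ that is strictly increasing in that ordering. Then $n!\le|\cE|^n$ for all $n$, which is absurd.

Hence, for each $b$ and all large $i$, every member of $\cE_i$ containing $b$ belongs to $\cE_0$. If $b,b'$ lie in the same members of $\cE_0$, they therefore lie in the same members of $\cE_i$ for all large $i$. Then $\theta(b;w_i)\leftrightarrow\theta(b';w_i)$ for all large $i$. By Fact \ref{fact:gs}(2), $Y$ belongs to the finite Boolean algebra generated by $\cE$.
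\end{proof}

Until the end of Section \ref{sec:groups} we work over a small model $N$, which we omit from $\acl$ and $\dcl$. We say that $a$ is \emph{generic over $B$} if $a\models p|NB$ for some generically stable $N$-invariant $p$. Tuples are \emph{independent} if each is generic over the preceding ones. By Fact \ref{fact:gs}, their order does not matter, and their joint type over $N$ is determined by their individual types. We use the following standard properties.
\begin{itemize}
\item[(G1)] If $a$ is generic over $B$, then every tuple from $\acl(a)$ is generic over $\acl(B)$. For $w\in\acl(aB)$, the type $\tp(w/\acl(B))$ has a generically stable $\acl(B)$-invariant extension.
\item[(G2)] If $a$ is generic over $BC$, then $\acl(aB)\cap\acl(BC)=\acl(B)$.
\item[(G3)] If $a$ is generic over $B$, it is generic over some model containing $NB$.
\end{itemize}
For (G1), note that if $\theta(x,z)$ is algebraic in $z$, then $p\cup\{\theta\}$ has finitely many global completions, each isolated over $p$. They are therefore generically stable, and definable over the algebraic closure of $N$ and the parameters of $\theta$. For (G2), an element of the intersection cannot have infinitely many conjugates over $NB$, as one sees by realising $p$ over all of them. Property (G3) follows by conjugation.

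The following modular law combines Lemma \ref{lem:cb} with an algebraic form of the strong germ property \cite{ACP}.

\begin{lemma}\label{lem:mod}
Let $a$ be generic over $B$, and let $v,w\in\acl(aB)$ with $v\in\acl(Bw)$. Then $v\in\acl(Aw)$, where $A=\acl(B)\cap\acl(vw)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the extension of $\tp(vw/\acl(B))$ given by (G1). By Lemma \ref{lem:cb} it is definable over $A$. It contains a formula $\theta(x,z)$ over $NB$ that has boundedly many solutions $x$ for each $z$. Suppose $v\notin\acl(Aw)$, and take a Morley sequence $(v_i,w_i)$ of $\pi$ over $A$.

Fix $i$. By total indiscernibility, the other terms form a Morley sequence $I$ over $Av_iw_i$. We can also realise a Morley sequence over infinitely many conjugates of $v_i$ over $Aw_i$, so invariance gives $v_i\notin\acl(Aw_iI)$. Hence we may replace $v_i$ by a conjugate over $Aw_iI$ for which $\theta(v_i,w_i)$ fails. The result is again a Morley sequence over $A$. Doing this for $i=0,\dots,n$ in turn contradicts Fact \ref{fact:gs}(2).
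\end{proof}

\subsection{From dependence to linear equations}\label{sec:groups}

A \emph{triangle} is a triple of pairwise independent tuples, each algebraic over the other two. The next proposition is a case of Hrushovski's group configuration theorem \cite[Chapter 5]{Pillay}, which Wang \cite{Wang} extended to generically stable types. We follow the classical proof, using Lemma \ref{lem:mod} to supply the configuration.

\begin{prop}\label{prop:group}
Let $(a,b,c)$ be a triangle. There are a model $N'\supseteq N$ over which $c$ is generic and a group $G$ type-definable over $N'$ such that:
\begin{enumerate}
\item $G$ carries a generically stable $N'$-invariant type $\gen$ that is invariant under left and right translations;
\item $c$ is interalgebraic over $N'$ with an element of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: doubling.} Choose $a'c'\equiv_{Nb}ac$ with $a'$ generic over $ab$. Then $a$ is generic over $a'b$, hence over $bc'$, so $a,b,c'$ are independent. Thus each of $a',c'$ is generic over $abc$. Symmetrically, each of $a,c$ is generic over $a'bc'$. In particular,
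\begin{equation}\label{eq:ind}
\text{each of $b,c,c'$ is generic over $aa'$, and each of $a,a'$ is generic over $cc'$.}
\end{equation}

Now $a$ and $a'$ are interalgebraic over $cc'$. By Lemma \ref{lem:mod} they are interalgebraic over some $d\in\acl(aa')\cap\acl(cc')$. Then $c'\in\acl(a'b)\subseteq\acl(adc)$, so $c'\in\acl(dc)$ by (G2). Likewise $c\in\acl(dc')$. By \eqref{eq:ind}, $a$ is generic over $d$ and $b$ is generic over $ad$. So $ab$ is generic over some model $N_1\supseteq Nd$.

Let $\tilde b$ code the finite set of conjugates of $b$ over $Naca'c'$. They all lie in
\[
\acl(ac)\cap\acl(a'c')=\acl(ab)\cap\acl(a'b)=\acl(b).
\]
Therefore $(aa',\tilde b,cc')$ is a triangle over $N_1$, and its entries are interalgebraic over $N_1$ with $a,b,c$ respectively. By construction $\tilde b\in\dcl(aa'cc')$. Moreover, if $a\in\dcl(bc)$, then $aa'\in\dcl(\tilde bcc')$, because every conjugate of $b$ computes $a$ from $c$ and $a'$ from $c'$.

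Apply this construction first with $a$ and $b$ interchanged, which arranges $a\in\dcl(bc)$, and then as written. After enlarging $N$, we may thus assume that $a$ and $b$ are interdefinable over $c$.

\emph{Step 2: germs.} Write $b=f_c(a)$ and $a=f_c^{-1}(b)$, and let $p,q$ be the global generically stable types of $a,b$. By Fact \ref{fact:gs}(1), $f_c$ sends $p$ to $q$ and $f_c^{-1}$ sends $q$ to $p$. For independent conjugates $c,c'$ of $c$, let $\gamma(c,c')$ be the germ at $p$ of $f_{c'}^{-1}\circ f_c$. It is coded by an imaginary, as $p$ is definable.

Double the new triangle as in Step 1, and put $\gamma=\gamma(c,c')$. Then $a'=\gamma(a)$, and $\gamma$ is determined by the image of $p$ under $x\mapsto(x,\gamma(x))$. Lemma \ref{lem:cb} gives $\gamma\in\acl(aa')$. By \eqref{eq:ind}, $\gamma$ is generic over $c$ and also over $c'$. Let $\gen$ be its global type, and let $S$ be the set of realisations of $\gen|N$.

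Take independent conjugates $c,c',c''$, and put $\gamma_1=\gamma(c,c')$ and $\gamma_2=\gamma(c',c'')$. Since $\gamma_2$ is generic over $c'$ and $c$ is generic over $c'c''$, the germ $\gamma_2$ is generic over $cc'$, hence over $\gamma_1$. In the same way, $\gamma_2\gamma_1=\gamma(c,c'')$ is generic over $\gamma_1$. By Fact \ref{fact:gs}(1), $\gen$ is invariant under right translation by $S$. It is also invariant under inversion, since $\gamma(c,c')^{-1}=\gamma(c',c)$. So it is invariant under both translations by the group $G$ of germs generated by $S$.

Every $g\in G$ equals $e^{-1}(eg)\in S\cdot S$ for a generic $e$. Hence $G=S\cdot S$ is type-definable. Its multiplication is relatively definable because $p$ is definable.

Finally, $c\in\acl(a,f_c(a))$, so only finitely many conjugates of $c$ give the same germ of $f_c$. Thus $c$ and $\gamma(c,c')$ are interalgebraic over $c'$. Take for $N'$ a model containing $Nc'$ over which $c$ is generic.
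\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ and $\gen$ be as in Proposition \ref{prop:group}(1), defined over $N$.
\begin{enumerate}
\item Let $a,b$ be independent, let $g\in G\cap\acl(ab)$, and let $a'\equiv_Na$ be generic over $ab$. Then $g=g_1g_2$ with $g_1\in G\cap\acl(aa')$ and $g_2\in G\cap\acl(a'b)$.
\item $G$ is a subgroup of an $N$-definable abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e\models\gen|Naa'b$ and $w=eg$. Then $a,a',b,w$ are independent, so some automorphism $\sigma$ fixes $\acl(bw)$ pointwise and sends $a$ to $a'$. Put $e'=\sigma(e)$ and $g_2=\sigma(g)\in\acl(a'b)$. Then $g=g_1g_2$ with $g_1=e^{-1}e'$.

Let $\pi$ be the generically stable extension of $\tp(bw/\acl(ae))$ given by (G1). By Lemma \ref{lem:cb}, $\sigma$ fixes $\pi$. So if $(b_1,w_1)\models\pi|Naa'ee'$, then $e^{-1}w_1\in\acl(ab_1)$ and $e'^{-1}w_1\in\acl(a'b_1)$. Hence $g_1\in\acl(aa'b_1)$. As $b_1$ is generic over $aa'ee'$, (G2) gives $g_1\in\acl(aa')$.

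(2) Apply (1) to $yx$, where $x,y$ are independent realisations of $\gen$. After enlarging $N$ we have $yx=uv$ with $u\in\acl(x)$ and $v\in\acl(y)$. Take two copies $(x_i,u_i)$ of $(x,u)$ and two copies $(y_j,v_j)$ of $(y,v)$, all four independent. Then $y_jx_i=u_iv_j$, so
\[
x_i^{-1}(y_1^{-1}y_2)x_i=v_1^{-1}v_2\qquad(i=1,2).
\]
Thus the independent generics $y_1^{-1}y_2$ and $x_2x_1^{-1}$ commute. Every element is a product of two generics, so it commutes with every generic over it, and hence with all of $G$.

We now write $G$ additively, return to the original $N$, and use the usual stabiliser argument. Extend $+$ and $-$ to total definable functions. By compactness, choose a definable $X\supseteq G$ whose elements satisfy the abelian group identities, including $-(-x)=x$ and $-(x+y)=(-x)+(-y)$. Choose a definable $Y$ with $G\subseteq Y\subseteq X$ and $Y+Y\subseteq X$. The set
\[
Z=\{x\in X: x+y\in Y\text{ for }y\models\gen|Nx\}
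\]
is definable and contains $G$. Let $x\in Z$ and $g\in G$, and let $y\models\gen|Nxg$. Then $x+g=(x+y)+(g-y)\in X$ and $(x+g)+y=x+(g+y)\in Y$. So $Z+G\subseteq Z$. It follows that $\{x:\pm x\in Z\text{ and }\pm x+Z\subseteq Z\}$ is a definable abelian group containing $G$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $r\ge3$ and let $M$ be a small model. Suppose that any $r-1$ of $a_1,\dots,a_r$ are independent over $M$, and that $a_r\in\acl(Ma_1\dots a_{r-1})\setminus M^{\eq}$. Then there are an $M$-definable abelian group $H$ and elements $h_i\in H\cap\acl(Ma_i)$ such that $h_1+\dots+h_r=0$ and $h_r\notin M^{\eq}$.
\end{prop}

\begin{proof}
Start with $N=M$, and put $a=a_1$, $b=a_2\dots a_{r-1}$ and $c=a_r$. These are pairwise independent. Lemma \ref{lem:mod} gives $b_0\in\acl(b)\cap\acl(ac)$ with $c\in\acl(ab_0)$. Applied over $a$, it gives $a_0\in\acl(a)\cap\acl(b_0c)$ over which $b_0$ and $c$ are interalgebraic. So $(a_0,b_0,c)$ is a triangle.

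Apply Proposition \ref{prop:group}. By (G1), $\bar a=(a_1,\dots,a_r)$ realises a generically stable $M$-definable type $\pi$. Conjugating over $Mc$, we may assume that $\bar a$ is generic over the new model. Let $g\in G$ be interalgebraic with $a_r$ over it. Apply Lemma \ref{lem:split}(1) $r-2$ times to split off $a_1,a_2,\dots$ from $g$. Each time take $a'$ generic over $\bar a$ and add it to the base by (G3). By Lemma \ref{lem:split}(2) we obtain the conclusion, with $h_r=-g$, over a model $N\supseteq M$ such that $\bar a\models\pi|N$.

To descend to $M$, choose $N$-definable maps $g_i$, whose values are subsets of $H$ of bounded finite size, such that $g_i(a_i)$ is the set of conjugates of $h_i$ over $Na_i$. They satisfy:
\begin{itemize}
\item the formula $0\in g_1(x_1)+\dots+g_r(x_r)$ belongs to $\pi$;
\item for no $h\in\UU^{\eq}$ does the formula $h\in g_r(x_r)$ belong to $\pi$.
\end{itemize}
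The second holds because such $h$ would form a finite $N$-definable set, while $g_r(a_r)$ has no element in $N^{\eq}$. Since $\pi$ is $M$-definable, these conditions, the group axioms and the size bounds form a first-order condition over $M$ on the parameters of $H$ and the $g_i$. So the parameters can be taken in $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sEH}}

Fix $M_0\models T$ and a nonprincipal ultrapower $M$ of $M_0$ over $\omega$. In this subsection, \emph{definable} means definable with parameters in $M^{\eq}$, and measures are \emph{internal}, that is, ultraproducts of measures on $M_0^{\eq}$. An internal set is \emph{null} if its measure is infinitesimal, and \emph{positive} otherwise. A box is positive if its sides are. Whenever we pass to a positive subset we condition the measure on it; null sets stay null.

\begin{lemma}\label{lem:reduce}
Let $R(x;u)$ be definable, and let $\mu,\nu$ be measures in the variables $x,u$. There are
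\begin{itemize}
\item a positive internal set $X_0$ and a positive definable set $U_0$,
\item a definable map $g$ on $U_0$ whose values are finite sets of bounded size,
\item internal maps $h_1,\dots,h_l$ on $X_0$ with null fibres, where $l\ge0$ is finite,
\end{itemize}
such that on $X_0\times U_0$ one of $R$ and $\neg R$ implies $\bigvee_{j\le l}h_j(x)\in g(u)$.
\end{lemma}

\begin{proof}
Lifting $\mu$ along an internal section, we may assume that $x$ is real. We first treat one semi-equation.

\begin{claim*}
Let $u\mapsto F(u)$ be an internal choice of fibres of a $(k,1)$-semi-equation. There are a positive definable set $X$, a positive internal set $U$, and a sparse definable family $\cD$ whose members are null on $X$, such that either
\begin{enumerate}
\item $X\subseteq F(u)$ for all $u\in U$, or
\item for each $u\in U$, the set $F(u)\cap X$ is empty or contained in a member of $\cD$.
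\end{enumerate}
\end{claim*}

Suppose first that the relation $x\in F(u)$ is positive. Then for some real $\alpha>0$, a positive set of $u$ has $\mu(F(u))\ge\alpha$. By averaging, for a positive set of these $u$ the fibres $F(u)$ contain a common point. By Dilworth's theorem these fibres form at most $k-1$ chains, and one chain accounts for a positive set $U\subseteq\supp\nu$. Its least member is the required $X$, with $\cD=\emptyset$.

Now suppose the relation is null. By Markov's inequality there is a co-null internal $X_1\subseteq\supp\mu$ such that $\{u:a\in F(u)\}$ is null for each $a\in X_1$. Call a fibre $F$ \emph{heavy} if $\mu(F\cap X_1)>1-1/k$. Any $k$ heavy fibres meet in $X_1$, so their traces on $X_1$ form at most $k-1$ chains. Hence some $P\subseteq X_1$ with $|P|<k$ meets every heavy fibre. Let $\cF$ be the definable family of nonempty fibres disjoint from $P$. After discarding a null set of $u$, each $F(u)$ is empty or in $\cF$.

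Call $F\in\cF$ \emph{terminal} if the members of $\cF$ containing it form an upward directed family, and in that case let $D_F$ be their union. These unions form a definable family $\cD_0$ with three properties.
\begin{itemize}
\item Every $F\in\cF$ is contained in some member of $\cD_0$. Take a largest collection of members of $\cF$ above $F$, no two of which have a common upper bound in $\cF$. It has fewer than $k$ elements, and by maximality each of them is terminal.
\item Each point lies in fewer than $k$ members of $\cD_0$. If $a\in D_{F_i}$ for $i\le k$, enlarge $F_i$ within $\cF$ to contain $a$, which does not change $D_{F_i}$. Two of the $F_i$ are now nested, so they have the same union.
\item Every member of $\cD_0$ has positive complement. By transfer, its trace on $X_1$ is the trace of a single fibre, which is not heavy.
\end{itemize}

Choose internally $D(u)\in\cD_0\cup\{\emptyset\}$ containing $F(u)$. If $D(u)$ takes a constant value $D$ on a positive set $U$, let $X$ be the complement of $D$ and let $\cD=\emptyset$. Otherwise let $X$ be a positive intersection of as many members of $\cD_0$ as possible, and let $\cD$ consist of the remaining members. These are null on $X$. Only a null set of $u$ has $D(u)$ among the finitely many removed members, and we discard it. This proves the claim.

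Represent the fibres $R_u$ internally as in \eqref{eq:rep}, and pass to a positive set of $u$ on which $\Phi$ is constant. Apply the claim to $F_1(u),\dots,F_s(u)$ in turn. We obtain a positive definable $X$ and a sparse definable family $\cD$ whose members are null on $X$. After replacing $R$ by $\neg R$ if necessary, the definable set
\[
U_0=\{u: R_u\cap X\text{ is covered by at most }s\text{ members of }\cD\}
\]
is positive.

For $u\in U_0$, let $g(u)$ be the set of codes of those members of $\cD$ that occur in an inclusion-minimal cover of this kind. If each point lies in at most $m$ members, with $m\ge1$, then there are at most $m^s$ such covers. Indeed, each is found by repeatedly taking an uncovered point and choosing a member containing it. So $g$ is definable and has values of bounded size.

Finally, choose a positive $X_0\subseteq X$ on which the number $l$ of members of $\cD$ containing $x$ is constant. Let $h_1(x),\dots,h_l(x)$ enumerate their codes internally.
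\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sEH}]
By taking an ultraproduct of counterexamples, it suffices to find a positive homogeneous box for every definable $r$-ary relation $R$ and all internal $\mu_1,\dots,\mu_r$. We use induction on $r$, the case $r=1$ being trivial. The induction hypothesis, Lemma \ref{lem:density} and transfer give:
\begin{equation}\label{eq:IH}
\text{a positive definable set in fewer than $r$ of the variables contains a positive box.}
\end{equation}

\emph{Step 1: reduction to pure measures.} Call a measure \emph{pure} if every definable set is null or co-null. Conditioning preserves purity.

Apply Lemma \ref{lem:reduce} with $x=x_r$ and $u=(x_1,\dots,x_{r-1})$. By \eqref{eq:IH} we may pass to a positive box inside $U_0\times X_0$. It is then enough to avoid the relations $h_j(x_r)\in g(u)$ one after another, shrinking the box each time. Replace $\mu_r$ by its image under $h_j$. Our task is now to find a positive box disjoint from
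\[
Z=\{(u,x_r):x_r\in g(u)\},
\]
where all points are $\mu_r$-null. Since $Z$ is null, any positive box homogeneous for $Z$ will do.

Let $L$ bound $|g(u)|$. Suppose there are $L+1$ disjoint $\mu_r$-positive definable sets. Each $g(u)$ misses one of them, so one of them is missed for a positive definable set of $u$, and \eqref{eq:IH} finishes the task. Otherwise some positive definable set cannot be split into two positive definable sets. Conditioning on it makes $\mu_r$ pure.

This reduction makes a chosen coordinate pure and keeps the other pure coordinates pure. By induction on the number of impure coordinates, we may therefore assume that all $\mu_i$ are pure. Applying the reduction once more, it remains to avoid $Z$ as above when all $\mu_i$ are pure and all points are $\mu_r$-null.

\emph{Step 2: reduction to linear equations.} We show that, on a positive box, $Z$ is covered by finitely many equations
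\begin{equation}\label{eq:lin}
h_1(x_1)+\dots+h_r(x_r)=0 .
\end{equation}
Here the $h_i$ are internal maps to an internal abelian group, and $h_r$ has null fibres. If $r=2$, enumerate $g(x_1)$ internally and use the internal free abelian group on the sort of $x_2$. Assume $r\ge3$.

The co-null definable sets for $\mu_i$ form a complete type over $M$. By Fact \ref{fact:VC} and purity, membership in this type is decided, for each formula, by a majority vote among finitely many points of $M^{\eq}$. So the type extends to a global type $p_i$ that is definable over $M$ and finitely satisfiable in $M$, hence generically stable. By Fubini, the definable sets in a product of some of the $p_i$ are co-null for the corresponding product measure.

Consider the partial type
\[
\Sigma=\{Z\}\cup\bigcup_{i\le r}\Bigl(\bigotimes_{j\ne i}p_j\Bigr)\Big|M .
\]
Every realisation $\bar a$ of $\Sigma$ satisfies the hypotheses of Proposition \ref{prop:linear}. So $\tp(\bar a/M)$ contains a formula
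\[
0\in g_1(x_1)+\dots+g_r(x_r),
\]
where the $g_i$ are definable maps to subsets of bounded size of a definable abelian group $H$. We choose $g_r(a_r)$ to be the set of conjugates over $Ma_r$ of the last summand. This set avoids $M^{\eq}$, so $\{x_r:h\in g_r(x_r)\}$ is null for every $h\in H(M)$.

By compactness, a finite disjunction of such formulas follows from $Z$ together with finitely many co-null formulas, each omitting a variable. By \eqref{eq:IH}, we can pass to a positive box on which all these co-null formulas hold. Shrink it so that each $|g_i(x_i)|$ is constant, and enumerate these sets internally. This gives the equations \eqref{eq:lin}.

\emph{Step 3.} Apply Lemma \ref{lem:char}, by transfer, to the images of the $\mu_i$ under the $h_i$. It gives a positive box on which \eqref{eq:lin} has no solution. Treating the finitely many equations in turn, we obtain a positive box disjoint from $Z$.
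\end{proof}

\section{The optimal Zarankiewicz bound in one-based theories}

We return to finitely supported measures on a model of $T$. Given $\mu_1,\dots,\mu_r$, write $\mu=\mu_1\otimes\dots\otimes\mu_r$. A relation is \emph{$\tau$-thin} if it contains no box with $\mu_i(X_i)\ge\tau$ for all $i$. For uniform measures on sets of sizes $n_i$, a $K_{t_1,\dots,t_r}$-free relation is $\max_i(t_i/n_i)$-thin.

\begin{theorem}\label{thm:opt}
Let $T$ be one-based, and let $R$ be defined by a formula $\varphi(x_1,\dots,x_r)$. There is $C=C(\varphi)$ such that, for all measures and all $\tau>0$, if $R$ is $\tau$-thin then $\mu(R)\le C\tau$.

In particular, if $|A_i|=n_i$ and $R$ is $K_{t_1,\dots,t_r}$-free on $A_1\times\dots\times A_r$, then it has at most $Cn_1\cdots n_r\max_i(t_i/n_i)$ edges there.
\end{theorem}

\begin{remark}
The order $tn^{r-1}$ cannot be improved in any infinite structure. Let $x_1$ and $x_2$ be pairs, let $\varphi$ say that their first entries agree, and take $A_1=A_2$ to consist of classes of size $t-1$. The resulting hypergraph is $K_{t,\dots,t}$-free and has $(t-1)n^{r-1}$ edges.
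\end{remark}

We will use induction on $r$. Put $u=(x_2,\dots,x_r)$ and $\nu=\mu_2\otimes\dots\otimes\mu_r$, and write $R_u$ for the fibre of $R$ over $u$. For an arbitrary set $Y$ in the variable $x_1$, let
\[
U_Y=\{u:\mu_1(R_u\cap Y)\ge\mu_1(Y)/2\}.
\]
The next lemma is where Theorem \ref{thm:sEH} enters.

\begin{lemma}\label{lem:thin}
Let $T$ be fibrewise $1$-semi-equational. There are $K\ge1$ and a formula $\varphi'(x_2,\dots,x_r;y)$, depending only on $\varphi$, with the following property. If $R$ is $\tau$-thin and $\mu_1(Y)\ge K\tau$, then $U_Y$ is contained in a $K\tau$-thin instance of $\varphi'$.
\end{lemma}

\begin{proof}
Apply Fact \ref{fact:VC} to $\mu_1$ conditioned on $Y$, obtaining $c_1,\dots,c_m$. Let $\varphi'(u;\bar c)$ say that at least $3m/8$ of the $c_j$ lie in $R_u$. It holds on $U_Y$, and it implies $\mu_1(R_u\cap Y)\ge\mu_1(Y)/4$.

Let $K=1/\beta$, where $\beta$ is given by Theorem \ref{thm:sEH} and Lemma \ref{lem:density} for $\alpha=1/4$. Suppose $\varphi'(u;\bar c)$ contains a box $B$ with all sides of measure at least $K\tau$. Then $R$ has relative measure at least $1/4$ in $Y\times B$. So $R$ contains a box with all sides of measure at least $\tau$, a contradiction.
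\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The case $r=1$ is trivial. Let $r\ge2$ and let $R$ be $\tau$-thin. By Lemma \ref{lem:thin} and induction, there is $\rho=O(\tau)$ such that
\begin{equation}\label{eq:rho}
\mu_1(Y)\,\nu(W)\le\rho\,\bigl(\mu_1(Y)+\nu(W)\bigr)\qquad\text{whenever }W\subseteq U_Y,
\end{equation}
because one of the two factors is at most $\rho$.

Represent the fibres $R_u$ as in \eqref{eq:rep}, with the $\psi_j$ weakly normal. Let $\cD$ consist of the whole space and all finite intersections of fibres of the $\psi_j$. This family is sparse; say each point lies in at most $m$ members. Each $R_u$ is a union of at most $2^s$ sets of the form
\[
P=D\setminus(D_1\cup\dots\cup D_l),\qquad D,D_i\in\cD,\quad l\le s .
\]

If $\mu_1(R_u)>0$, choose such a set $P$ of largest measure. Start with $Y=D$. As long as some $D_i$ satisfies $\mu_1(D_i\cap Y)>\mu_1(Y)/(2s)$, replace $Y$ by $Y\setminus D_i$. After at most $s$ steps we reach a set $Y(u)\supseteq P$ with $\mu_1(P)\ge\mu_1(Y(u))/2$. Thus
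\[
u\in U_{Y(u)}\qquad\text{and}\qquad\mu_1(R_u)\le2^s\mu_1(Y(u)).
\]

At each step, at most $2sm$ members of $\cD$ satisfy the inequality that allows their removal. So a given $D$ leads to at most $m'=\sum_{i\le s}(2sm)^i$ sets $Y(u)$, all contained in $D$. Since $\sum_{D\in\cD}\mu_1(D)\le m$, the distinct sets $Y(u)$ have total measure at most $mm'$. The sets $W_Y=\{u:Y(u)=Y\}$ are disjoint, so \eqref{eq:rho} gives
\[
\mu(R)\le2^s\sum_Y\mu_1(Y)\nu(W_Y)\le2^s(mm'+1)\rho=O(\tau).\qedhere
\]
\end{proof}

\section{Zarankiewicz bounds in $1$-semi-equational theories}

Logarithms are to base $2$.

\begin{theorem}\label{thm:log}
Let $T$ be fibrewise $1$-semi-equational, and let $R$ be defined by a formula $\varphi(x_1,\dots,x_r)$. There are $C$ and $c$, depending only on $\varphi$, such that for all measures and all $0<\tau\le1$, if $R$ is $\tau$-thin then $\mu(R)\le C\tau\log^c(2/\tau)$.
\end{theorem}

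One cannot take $c=0$ in general, even in $(\mathbb{Q},<)$, by \cite[Proposition 3.5]{BCSTT}.

The next lemma combines a short spanning path with a dyadic decomposition. This combination, suggested by Tomon, is used for $(k,1)$-families in \cite{GMMTY}. We need an approximate version whose bounds do not depend on the sizes of the supports.

\begin{lemma}\label{lem:rect}
Let $\xi,\nu$ be measures on finite sets $A,W$, and let $0<\tau<1$. Suppose $E\subseteq A\times W$ has fibres $F(a)\subseteq W$ forming a $(k,1)$-family. Then $A\times W$ can be partitioned into rectangles $A'\times W'$ such that
\[
\sum\bigl(\xi(A')+\nu(W')\bigr)=O_k\bigl(\log^3(2/\tau)\bigr),
\]
and $E$ differs from a union of these rectangles by a set of measure at most $\tau$.
\end{lemma}

\begin{proof}
Use the distance $\nu(F\triangle F')$ between fibres. Consider a collection of fibres at pairwise distances greater than $\varepsilon$, where $0<\varepsilon\le1$. At most one has measure at most $\varepsilon/2$; discard it. The remaining fibres through a given point form at most $k-1$ chains, and the $i$th term of such a chain has measure at least $i\varepsilon/2$. So the number of remaining fibres is
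\[
\sum_{w\in W}\nu(w)\sum_{F\ni w}\frac1{\nu(F)}\le(k-1)\sum_{i\le2/\varepsilon}\frac2{i\varepsilon}=O_k\bigl(\varepsilon^{-1}\log(2/\varepsilon)\bigr).
\]

Let $J=\lceil\log(1/\tau)\rceil$. For $0\le j\le J$, let $\cN_j$ be a maximal such collection for $\varepsilon=2^{-j}$. Then $|\cN_0|=1$. Join each member of $\cN_j$, for $j\ge1$, to a member of $\cN_{j-1}$ at distance at most $2^{1-j}$. This gives a tree of total length $O_k(J^2)$. Walking around it, we list $\cN_J$ as $F_1,\dots,F_m$ with
\[
\sum_{i<m}\nu(F_i\triangle F_{i+1})=O_k(J^2).
\]
For each $a$, choose $i(a)$ with $F_{i(a)}$ within distance $\tau$ of $F(a)$. Then $E'=\{(a,w):w\in F_{i(a)}\}$ differs from $E$ by measure at most $\tau$.

Take a balanced binary tree of subintervals of $\{1,\dots,m\}$. Its depth is $d=O_k(J)$. For $w\in W$, the maximal tree intervals on which the truth value of $w\in F_i$ is constant partition $\{1,\dots,m\}$. There are at most $1+2d\,n(w)$ of them, where $n(w)$ counts the indices $i$ with $w\in F_i\triangle F_{i+1}$.

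For each tree interval $I$ and each truth value, form a rectangle as follows. Its first side is $\{a:i(a)\in I\}$. Its second side is the set of $w$ for which $I$ is such a maximal interval, with that value. These rectangles partition $A\times W$, and $E'$ is a union of them. Their first sides have total measure at most $2(d+1)$. Their second sides have total measure at most $1+2d\sum_w\nu(w)n(w)=O_k(J^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
We use induction on $r$, and may assume $r\ge2$ and $\tau<1$. Put $\lambda=\log(2/\tau)$. By Lemma \ref{lem:thin} and induction, \eqref{eq:rho} holds with $\rho=O(\tau\lambda^{c'})$, where $c'$ depends only on $\varphi$.

This time apply \eqref{eq:rep} to the fibres of $R$ over $x_1$, which are sets in the variable $u$. Partition $\supp\mu_1$ according to the Boolean function $\Phi$. Apply Lemma \ref{lem:rect} to $\psi_1,\dots,\psi_s$ in turn, each time inside every rectangle of positive measure already constructed, with the conditional measures. We obtain disjoint rectangles $Y\times W$ whose union $R'$ satisfies
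\[
\mu(R\triangle R')\le s\tau,\qquad\sum\bigl(\mu_1(Y)+\nu(W)\bigr)=O(\lambda^{3s}).
\]
If $u\in W\setminus U_Y$, then more than half of $Y$ lies outside $R_u$. So the rectangles $Y\times(W\setminus U_Y)$ have total measure at most $2\mu(R'\setminus R)\le2s\tau$. Applying \eqref{eq:rho} to the rectangles $Y\times(W\cap U_Y)$ gives
\[
\mu(R)\le3s\tau+O(\rho\lambda^{3s})=O(\tau\lambda^{c'+3s}).\qedhere
\]
\end{proof}

\section{Hrushovski's ab initio constructions}

We consider the collapsed and uncollapsed ab initio structures, as specified in \cite[Section 5]{CS}.

\begin{theorem}\label{thm:abinitio}
In both structures, every definable relation of any arity satisfies strong EH and the conclusion of Theorem \ref{thm:opt}.
\end{theorem}

\begin{proof}
The uncollapsed structure is a reduct of a one-based structure, by Evans \cite{Evans}. The proof of \cite[Theorem 5.1]{CS} embeds the collapsed structure in a model of the uncollapsed theory, in such a way that each definable relation is the restriction of a definable relation. Both conclusions pass to reducts and to restrictions. So the result follows from Theorems \ref{thm:sEH} and \ref{thm:opt}.
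\end{proof}

\section{Some questions}

\begin{problem}
Suppose that all binary relations on tuples definable in a theory satisfy strong EH. Must all its definable relations of higher arity satisfy it as well?
\end{problem}

\noindent By Remark \ref{rem:gowers}, a positive answer would have to use relations other than the given one.

\begin{problem}
Our proof of Theorem \ref{thm:sEH} uses compactness and gives no explicit $\delta$. Can $\delta$ be bounded below in terms of the numbers $s$ and $k$ in \eqref{eq:rep}, taken for finitely many formulas built explicitly from $\varphi$?
\end{problem}

\end{document}
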